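\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem*{thmI}{Min-max Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem*{defin}{Definition}

\newcommand{\re}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hy}{\mathbb{H}^2}
\newcommand{\M}{\mathbf{M}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\arccosh}{arccosh}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\inte}{int}

\title[Lower bounds for the widths of hyperbolic surfaces]{Sharp lower bounds for the widths of hyperbolic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a closed surface $M$ with negative Euler characteristic and curvature at least $-1$, we prove that the $p$-width is larger than $2p\arccosh 3$ for all $p\le-\chi(M)$. The constant is optimal for each such $p$ and each $M$, and the inequality fails for each larger $p$. This extends Lima's bound for the first width, and is the counterpart of the Otal-Rosas theorem for the volume spectrum. For larger $p$ we find the optimal lower bound up to a logarithmic error.
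\end{abstract}

\maketitle

\section{Introduction}

The widths $\omega_1\le\omega_2\le\cdots$ of a closed Riemannian manifold form its volume spectrum \cite{Gro,Gut,MN1}. They are min-max values of the volume on mod $2$ cycles of codimension one. Like the eigenvalues of the Laplacian, they obey a Weyl law \cite{LMN}. On surfaces one has the following description.

\begin{thmI}[Chodosh-Mantoulidis \cite{CM}]
Every width of a smooth closed connected Riemannian surface is a finite sum of lengths of closed geodesics, with repetitions allowed. For the unit round sphere, $\omega_p=2\pi\lfloor\sqrt p\rfloor$.
\end{thmI}

Marx-Kuo, Sarnataro and Stryker \cite{MKSS1,MKSS2} bounded the index and the number of crossings of these geodesics from above. Lima \cite{Lim} studied the first width of closed oriented surfaces with $K_g<0$. He showed that it is realized with multiplicity one by a figure eight geodesic together with disjoint simple geodesics. He deduced that
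\begin{equation}\label{eq:lima}
\omega_1(M,g)>2\big(-\inf_M K_g\big)^{-1/2}\arccosh 3,
\end{equation}
and proved that \eqref{eq:lima} is sharp for hyperbolic surfaces. As far as we know, no sharp bound of this kind was available for any $p\ge2$.

In this paper we extend \eqref{eq:lima} to the higher widths, and we remove the assumptions of orientability and negative curvature. Throughout, $M$ is a closed connected surface, orientable or not, and
$$n=-\chi(M)>0,\qquad \ell_0=2\arccosh 3 .$$
For an orientable surface of genus $m$ we have $n=2m-2$.

\begin{thm}\label{thm:main}
For every Riemannian metric $g$ on $M$ and every $1\le p\le n$,
\begin{equation}\label{eq:main}
\omega_p(M,g)>2p\,\big(-\inf_M K_g\big)^{-1/2}\arccosh 3 .
\end{equation}
If $g$ is hyperbolic, the difference of the two sides is at least a positive number depending only on $p$ and on a lower bound for the systole.
\end{thm}

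Neither the constant nor the range of $p$ can be improved, on any surface.

\begin{thm}\label{thm:sharp}
There is a universal $\eps_0>0$ such that every $M$ carries hyperbolic metrics $g_a$, $a>0$, with
\begin{align*}
\lim_{a\to0}\omega_p(M,g_a)&=p\,\ell_0 &&\text{for } 1\le p\le n,\\
\limsup_{a\to0}\omega_p(M,g_a)&\le p\,\ell_0-\eps_0(p-n) &&\text{for } p>n .
\end{align*}
\end{thm}

Lima compared \eqref{eq:lima} with two facts about the Laplacian of hyperbolic surfaces of genus $m$:
\begin{itemize}
\item $\lambda_{2m-2}>1/4$, by Otal and Rosas \cite{OR} (see \cite{BMM} for other surfaces and metrics);
\item $\lambda_{2m-2}$ can be arbitrarily close to $1/4$, by Buser \cite[Chapter 8]{Bus}.
\end{itemize}
Theorems \ref{thm:main} and \ref{thm:sharp} show that the index $2m-2$ is a threshold for the volume spectrum too.

Beyond the threshold, the linear bound gives way to a square root. Since $\omega_p$ is to be minimized over all metrics with $p$ fixed, we need a Weyl law that is uniform in the surface.

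\begin{thm}\label{thm:all}
There is a universal $C$ such that, for every $M$, every hyperbolic metric $g$ on $M$ and every $p\ge1$,
$$\big|\omega_p(M,g)-\pi\sqrt{2np}\,\big|\le C\,n\log(2+p/n).$$
The lower bound for $\omega_p$ holds for all metrics with $K_g\ge-1$.
\end{thm}

Together, the three theorems give
$$\inf_{K_g\ge-1}\omega_p(M,g)=\begin{cases}2p\arccosh 3, & p\le n,\\[2pt] \pi\sqrt{2np}+O\big(n\log(2+p/n)\big), & p>n.\end{cases}$$
We have not found the exact value for $p>n$. One may expect the metrics $g_a$ to approach the infimum for every $p$, but for $p>n$ we prove this only up to the error above.

The proof of Theorem \ref{thm:main} does not use the Min-max Theorem or the Allen-Cahn equation. We first extract from a $p$-sweepout a curve that fills a subsurface of Euler characteristic at most $-p$. This step adapts the Borsuk-Ulam argument of S\'evennec \cite{Sev} and Otal-Rosas \cite{OR} from nodal sets to cycles. We then bound the length of the curve by straightening it and counting area. Related bounds, for geodesics filling a whole closed surface, are due to Aougab-Huang \cite{AH}, Sanki-Vadnere \cite{SV}, Gaster \cite{Gas} and Gao-Wang-Wang \cite{GWW}.

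For Theorem \ref{thm:all} we compare $M$ with the round sphere. We cut and paste as in \cite{LMN}, and we use the classical rearrangement of surfaces of revolution which preserves the lengths of geodesics \cite[Chapter 4]{Bes}, \cite{CH}. The continuity argument showing that such a deformation preserves the widths is the one Marx-Kuo used for Zoll spheres \cite{MK}.

\medskip
\noindent
{\bf Plan of the paper}: Section \ref{sec:2} collects the tools from min-max theory. Theorem \ref{thm:main} is proved in Section \ref{sec:3}, Theorem \ref{thm:sharp} in Section \ref{sec:4}, and Theorem \ref{thm:all} in Section \ref{sec:5}.

\section{Min-max theory}\label{sec:2}

\noindent
{\bf Notation}:
\begin{itemize}
\item A \emph{piece} is a compact domain $N$ in a smooth Riemannian surface, whose boundary is piecewise smooth and has no cusps. It may be disconnected, closed or empty.
\item Subsets $\Omega\subset N$ of finite perimeter are taken modulo null sets, with the $L^1$ distance.
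\item $\pa\Omega$ is the reduced boundary of $\Omega$ in $\inte N$, regarded as a mod $2$ chain, and $\M$ is the mass (length).
\end{itemize}

\subsection{The $p$-widths}

\begin{defin}
Let $\widetilde X\to X$ be a double cover of a finite cubical complex, with involution $x\mapsto-x$. Suppose its class $w\in H^1(X;\Z_2)$ satisfies $w^p\ne0$. A \emph{$p$-sweepout} of $N$ is a continuous family $(\Omega_x)_{x\in\widetilde X}$ with $\Omega_{-x}=N\setminus\Omega_x$ and with no concentration of mass, that is,
$$\lim_{r\to0}\ \sup_{x,q}\ \M\big(\pa\Omega_x\cap B_r(q)\big)=0 .$$
The \emph{$p$-width} $\omega_p(N)$ is the infimum of $\sup_x\M(\pa\Omega_x)$ over all $p$-sweepouts.
\end{defin}

For a closed connected surface this is the usual width. Indeed, $\Omega\mapsto\pa\Omega$ is the nontrivial double cover of the space of null-homologous mod $2$ cycles \cite[Section 5]{MN2}. Widths are monotone in the metric, and a $\lambda$-bi-Lipschitz homeomorphism changes them by a factor of at most $\lambda$.

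\subsection{Comparison of widths}

The next lemma is the cut and paste principle of \cite{LMN}.

\begin{lem}\label{lem:cut}
Let $N,N'$ be pieces. Let $Z\subset N$ be such that $Z\cup\pa N$ is a finite graph with $C^1$ edges. If there is an injective local isometry $\inte N\setminus Z\to N'$, then $\omega_p(N)\le\omega_p(N')+\length(Z)$.
\end{lem}

\begin{proof}
Pull back a $p$-sweepout of $N'$. Continuity and symmetry are preserved, and any new boundary lies in $Z$. Near each point the graph leaves finitely many sectors, whose images have small diameter. Hence mass does not concentrate.
\end{proof}

We also use the polynomial sweepouts of Gromov and Guth; see \cite[Section 5]{MN1}. Let $h\colon N\to\re$ be bounded and measurable, with level sets of area zero. Suppose the sets $\{h<t\}$ have perimeter at most $\ell$ and no concentration of mass. Let $P$ run over the unit sphere $\mathbb S^p$ in the space of polynomials of degree at most $p$. Then
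\begin{equation}\label{eq:poly}
\Omega_P=\{P(h)>0\}
\end{equation}
is a $p$-sweepout, and $\pa\Omega_P$ is the mod $2$ sum of at most $p$ chains $\pa\{h<t\}$.

\begin{lem}\label{lem:thin}
With $N$ and $\ell$ as above, every piece $S$ satisfies
$$\omega_p(S)\le\omega_p(S\sqcup N)\le\omega_p(S)+p\ell .$$
\end{lem}

\begin{proof}
The first inequality follows from Lemma \ref{lem:cut}. A $p$-sweepout of $S$ remains one when restricted to the $p$-skeleton of $\widetilde X$. This skeleton has an equivariant map to $\mathbb S^p$, which we use to extend the sweepout over $N$ by \eqref{eq:poly}.
\end{proof}

\subsection{Discrete sweepouts}

\begin{lem}\label{lem:disc}
Let $M$ be hyperbolic, $L>\omega_p(M)$ and $\eps>0$. There are a double cover $\widetilde X\to X$ with $w^p\neq0$, and regions $\Omega_v$ with piecewise geodesic boundary indexed by the vertices of $\widetilde X$, such that:
\begin{itemize}
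\item[(a)] $\Omega_{-v}=M\setminus\Omega_v$ and $\M(\pa\Omega_v)<L$;
\item[(b)] for every cell $\sigma$ and every vertex $v\in\sigma$, the graph $K_\sigma=\bigcup_{v'\in\sigma}\pa\Omega_{v'}$ satisfies $\length(K_\sigma\setminus\pa\Omega_v)<\eps$;
\item[(c)] if $v,v'$ lie in a common cell, $\Omega_v\triangle\Omega_{v'}$ is contained in a union of disjoint embedded discs.
\end{itemize}
\end{lem}

\begin{proof}
We may assume $\eps$ is small compared with $1$ and with the injectivity radius. By \cite[Corollary 2.13]{LMN}, the width can be computed with sweepouts for which $x\mapsto\pa\Omega_x$ is continuous in the mass norm. Take one with maximal mass less than $L$. Subdivide $X$ until
\begin{equation}\label{eq:fine}
\M(\pa\Omega_v+\pa\Omega_{v'})+\area(\Omega_v\triangle\Omega_{v'})<2^{-\dim X}\eps
\end{equation}
for all vertices $v,v'$ in a common cell.

We now make the finitely many cycles $T_i=\pa\Omega_v$ polygonal. Their rectifiable carriers generate a finite partition of their union. Fix $\eta>0$. Up to a total error of $\mathcal H^1$-measure less than $\eta$, each atom of the partition is a finite union of $C^1$ arcs, and all these arcs can be taken disjoint. Let $P_i$ be the sum of the arcs belonging to atoms in $T_i$, so that $\M(T_i+P_i)<\eta$. The finite set $\pa P_i$ bounds $T_i+P_i$. Hence it bounds a sum $Q_i$ of geodesic segments with $\M(Q_i)<\eta$, namely a mass minimizer.

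Replace each arc by a fine inscribed polygon, the same for all $i$. This turns $P_i+Q_i$ into a polygonal cycle $T_i'$ with
$$\M(T_i')\le\M(T_i)+2\eta,\qquad \M(T_i'+T_j')\le\M(T_i+T_j)+4\eta .$$
As $T'_i$ is close to $T_i$ in the flat norm, it bounds a region close to $\Omega_v$. For small $\eta$ the new regions satisfy (a) and \eqref{eq:fine}, and \eqref{eq:fine} implies (b).

Finally, the boundary of $\Omega_v\triangle\Omega_{v'}$ is a finite graph of length less than $\eps$. It is covered by disjoint balls whose radii add up to at most $\eps$. The complement of these balls is connected and has area greater than $\eps$, so it misses $\Omega_v\triangle\Omega_{v'}$. This gives (c).
\end{proof}

\section{The lower bound}\label{sec:3}

\subsection{Main results}

Let $M$ be hyperbolic, and let $O$ be a component of the complement of a finite graph. Let $H$ be the image of $\pi_1(O)$ in $\pi_1(M)$. If $H$ is trivial or cyclic, set $F(O)=\emptyset$. Otherwise the interior of the convex core of $\Hy/H$ embeds in $M$, and we call its image $F(O)$. This is the subsurface with geodesic boundary obtained from $O$ by filling in complementary discs and straightening. We use the standard facts
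\begin{equation}\label{eq:F}
\begin{aligned}
O\subset O'\ &\Longrightarrow\ F(O)\subset F(O'),\\
O\cap O'=\emptyset\ &\Longrightarrow\ F(O)\cap F(O')=\emptyset .
\end{aligned}
\end{equation}
They hold because a lift of $F(O)$ to $\Hy$ is the interior of the convex hull of the limit set of a lift of $O$, and disjoint lifts have unlinked limit sets.

For a union $U$ of such components, let $F(U)$ be the union of the sets $F(O)$, and put
$$\xi(U)=\frac{\area F(U)}{2\pi}\in\{0,1,\dots,n\}.$$
A \emph{generic curve} is a finite union of piecewise smooth closed curves whose only multiple points are finitely many transverse double points. The components of its complement are its \emph{faces}.

\begin{thm}\label{thm:fill}
If $1\le p\le n$ and $L>\omega_p(M)$, there is a generic curve $\Gamma$ with $\length(\Gamma)<L$ and $\xi(M\setminus\Gamma)\le n-p$.
\end{thm}

\begin{proof}
Choose $\eps>0$ with $L-3\eps>\omega_p(M)$, and apply Lemma \ref{lem:disc} with $L-3\eps$ in place of $L$. For a cell $\sigma$, let $U_\sigma^+$ be the union of the components of $M\setminus K_\sigma$ contained in every $\Omega_v$, $v\in\sigma$. Let $U_\sigma^-=U^+_{-\sigma}$. By Lemma \ref{lem:disc}(c), every other component lies in a disc. Therefore
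$$\xi_\sigma:=\xi(M\setminus K_\sigma)=\xi(U_\sigma^+)+\xi(U_\sigma^-).$$

We claim that $\xi_\sigma\le n-p$ for some $\sigma$. Suppose not, so that $\xi_\sigma$ always lies in the set $\{n-p+1,\dots,n\}$ of $p$ positive integers. Consider the pair
$$\mathbf F_\sigma=\big(F(U^+_\sigma),F(U^-_\sigma)\big),$$
modulo null sets. If $\sigma\subset\tau$, then $U^\pm_\tau\subset U_\sigma^\pm$. If also $\xi_\sigma=\xi_\tau$, then \eqref{eq:F} and the equality of areas give $\mathbf F_\sigma=\mathbf F_\tau$. The two entries of $\mathbf F_\sigma$ are disjoint and not both empty. The involution exchanges them, so $\mathbf F_{-\sigma}\neq\mathbf F_\sigma$.

In the barycentric subdivision of $\widetilde X$, let $G_j$ be the union of the open stars of the barycenters of the cells with $\xi_\sigma=j$. Two such stars meet only if the cells are incident. Thus $\mathbf F$ defines a locally constant function on the invariant open set $G_j$, with different values at $x$ and $-x$. Hence the double cover is trivial over $G_j/\pm$, and $w$ vanishes there. These $p$ open sets cover $X$, so $w^p=0$. This contradiction proves the claim.

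Fix such a cell $\sigma$ and a vertex $v\in\sigma$. Replace every edge of $K_\sigma$ not in $\pa\Omega_v$ by two nearby parallel strands. Since $\pa\Omega_v$ is a cycle, an even number of strands now enter a small disc around each vertex. Inside the disc, join opposite strands by chords in general position which cross pairwise. By Lemma \ref{lem:disc}(a) and (b), the resulting generic curve $\Gamma$ can be made shorter than $L$. Its faces are isotopic copies of the components of $M\setminus K_\sigma$, together with some discs. So $\xi(M\setminus\Gamma)=\xi_\sigma$.
\end{proof}

\begin{prop}\label{prop:length}
Given $s,\Lambda>0$ there is $\eta>0$ with the following property. If $\sys(M)\ge s$ and $\Gamma$ is a generic curve of length at most $\Lambda$, then
$$\length(\Gamma)\ge(\ell_0+\eta)\big(n-\xi(M\setminus\Gamma)\big).$$
\end{prop}

\begin{proof}
Write $\xi=\xi(M\setminus\Gamma)$.

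\medskip
\noindent
{\it Step 1: simplifying $\Gamma$.} We use two moves, neither of which increases the length.
\begin{enumerate}
\item If an embedded closed disc meets $\Gamma$ but its boundary does not, delete the part of $\Gamma$ in the disc.
\item If a face is a disc and has a corner, smooth that double point so as to open the corner to the opposite one.
\end{enumerate}
The first move does not change $\xi$. The second attaches a disc to another face along an arc, or turns it into an annulus or a M\"obius band. So it does not change $\xi$ either. Move (2) lowers the number of double points. Move (1) does not raise it, and lowers the number of components. Hence the process stops.

At that point no face is a disc. Every face is $\pi_1$-injective, since a compressing disc would allow move (1). Thus $\xi=-\sum_U\chi(U)$, where $U$ runs over the faces. If $\Gamma$ has $V$ double points, it has $2V$ edges, and possibly some essential circles without vertices. Computing $\chi(M)$ gives
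$$V=n-\xi .$$

\medskip
\noindent
{\it Step 2: straightening.} Let $f\colon M\to M$ be a map homotopic to the identity with the following effect on $\Gamma$. It sends each edge to the geodesic segment homotopic to it with fixed endpoints, and each circle without vertices to its closed geodesic.

For a face $U$, let $\overline U$ be the corresponding component of $M$ cut along $\Gamma$. The map $f|_{\overline U}$ lifts to $\Hy/\pi_1(U)$. Let $\mathcal C_U$ be the convex core of this cover. It has area $2\pi|\chi(U)|$, and is a closed geodesic if $\chi(U)=0$. The cover retracts onto $\mathcal C_U$ along perpendiculars. So the lift is homotopic, relative to $\pa\overline U$, to a map whose image lies in the union of $\mathcal C_U$ and the perpendiculars dropped from the lifted boundary.

These maps project and glue to a map $M\to M$ homotopic to the identity. It has mod $2$ degree one, so it is onto. Closed geodesics lie in the cores and sweep no area. Hence
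\begin{equation}\label{eq:cover}
2\pi n\le2\pi\xi+\sum_{i=1}^{4V}A_i ,
\end{equation}
where $A_i$ is the area swept by the perpendiculars from the $i$-th side of a straightened edge. These $4V$ sides have total length at most $2\length(\Gamma)$.

\medskip
\noindent
{\it Step 3: the area count.} Each lifted boundary circle of $\overline U$ is essential and has length at most $2\Lambda$. If it reaches distance $\rho>\Lambda$ from $\mathcal C_U$, it stays at distance at least $\rho-\Lambda$. Its projection to $\mathcal C_U$ then shows that $s\le2\Lambda/\cosh(\rho-\Lambda)$. So all the lifted sides lie within a distance $R=R(s,\Lambda)$ of the cores.

By \eqref{eq:cover} and Lemma \ref{lem:sweep} below,
$$2\sqrt2\,\pi V\le2\length(\Gamma)+4V\kappa_R .$$
Thus $\length(\Gamma)\ge(\sqrt2\,\pi-2\kappa_R)V$. By \eqref{eq:kappa} we have $\sqrt2\,\pi-2\kappa_R>\ell_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
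Suppose first that $g$ is hyperbolic. Take $\eta$ from Proposition \ref{prop:length} with $\Lambda=p\ell_0+1$. If $\omega_p<L\le\Lambda$, Theorem \ref{thm:fill} and Proposition \ref{prop:length} give $L>p(\ell_0+\eta)$. Therefore
$$\omega_p\ge p\ell_0+\min\{1,p\eta\}.$$

For a general metric, $\inf K_g<0$ by Gauss-Bonnet. Rescale so that $\inf K_g=-1$, and write $g=e^{2u}g_0$ with $g_0$ hyperbolic. We use Ahlfors' argument \cite{Ahl}. At a minimum point of $u$,
$$-e^{2u}\le K_ge^{2u}=-1-\Delta_{g_0}u\le-1 .$$
So $u\ge0$ everywhere, and for all $p$
\begin{equation}\label{eq:ahlfors}
\omega_p(M,g)\ge\omega_p(M,g_0).
\end{equation}
This proves \eqref{eq:main}.
\end{proof}

\subsection{An auxiliary lemma}

For $R>0$ define
$$\kappa_R=\int_{-\pi/2}^{\pi/2}\Big(\sqrt2-\frac1{\tanh R\,\cos\alpha}\Big)_+d\alpha .$$
Since $\tanh R<1$ and $2\log(1+\sqrt2)=\arccosh3$, we have
\begin{equation}\label{eq:kappa}
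\kappa_R<\int_{-\pi/4}^{\pi/4}(\sqrt2-\sec\alpha)\,d\alpha=\frac{\pi}{\sqrt2}-\frac{\ell_0}2 .
\end{equation}

\begin{lem}\label{lem:sweep}
Let $\mathcal C\subset\Hy$ be a geodesic, or a closed convex set bounded by a locally finite family of disjoint geodesics. Consider a geodesic segment of length $\ell$ within distance $R$ of $\mathcal C$. The area $A$ swept by the perpendiculars from the segment to $\mathcal C$ satisfies $\sqrt2\,A\le\ell+\kappa_R$.
\end{lem}

\begin{proof}
Let $\rho(t)$ be the distance to $\mathcal C$ along the segment, parametrized by arc-length. Where $\rho>0$, use Fermi coordinates $d\rho^2+\cosh^2\!\rho\,dz^2$ about the nearest boundary geodesic. Write $\rho'=\sin\alpha$ with $|\alpha|\le\pi/2$. Then $\cosh\rho\,|z'|=\cos\alpha$, and the geodesic equation gives $\alpha'=\tanh\rho\cos\alpha$. Hence
$$A\le\int_{\{\rho>0\}}\sinh\rho\,|z'|\,dt=\int_{\{\rho>0\}}\alpha'\,dt .$$
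Parts with $\cos\alpha=0$ contribute nothing. Elsewhere $\alpha'\le\tanh R\cos\alpha$, so
$$\sqrt2\,\alpha'-1\le\Big(\sqrt2-\frac1{\tanh R\,\cos\alpha}\Big)_+\alpha' .$$
The function $\rho$ is convex along the whole segment, so $\alpha$ is nondecreasing on the set $\{\rho>0\}$. Integrating proves the lemma.
\end{proof}

\section{Degenerating hyperbolic surfaces}\label{sec:4}

\subsection{A sweepout of a pair of pants}

The sweepout below is a variant of the one in \cite{Lim}. Let $Y_a$ be the hyperbolic pair of pants with three cuffs of length $a$. Let $\gamma_a$ be the figure eight geodesic around the first two cuffs. Its length $\ell_a$ satisfies
$$\cosh(\ell_a/2)=\cosh(a/2)+2\cosh^2(a/2),$$
see \cite[Section 4.2]{Bus}. In particular $\ell_a\to\ell_0$ as $a\to0$.

The curve $\gamma_a$ cuts $Y_a$ into three convex annuli $R_1,R_2,R_3$, one around each cuff. Let $\rho_i$ be the distance in $R_i$ to its cuff, and let $r_i=\max\rho_i$. Define
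$$h=\rho_i-r_i\ \text{ on }R_i\ \ (i=1,2),\qquad h=r_3-\rho_3\ \text{ on }R_3,$$
and put $\gamma_{a,t}=\pa\{h<t\}$.

\begin{lem}\label{lem:pants}
There are $a_0,\delta>0$ and $\eps_0\in(0,1)$ such that, for $a\le a_0$, the cycles $\gamma_{a,t}$ have no concentration of mass and satisfy:
\begin{itemize}
\item[(a)] $\M(\gamma_{a,t})\le\ell_a$ for all $t$;
\item[(b)] $\M(\gamma_{a,t})\le\ell_a-\eps_0$ if $|t|\ge\delta$;
\item[(c)] $\M(\gamma_{a,t}+\gamma_{a,t'})\le1$ if $|t|,|t'|<\delta$.
\end{itemize}
\end{lem}

\begin{proof}
By convexity, the outer boundary of $R_i$ is a graph over its cuff in Fermi coordinates. The outer boundaries of $R_1$ and $R_2$ together trace $\gamma_a$ once, and so does that of $R_3$. For $t<0$, we obtain $\gamma_{a,t}$ from the first two by retracting along perpendiculars onto $\{\rho_i\le r_i-|t|\}$. For $t>0$ we retract the third in the same way. A curve is omitted once $|t|\ge r_i$.

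Each $\gamma_{a,t}$ consists of boundedly many geodesic and equidistant arcs, so mass does not concentrate. The retraction strictly shortens the part that it moves. Hence the length is nonincreasing in $|t|$, and is less than $\ell_a$ for $t\ne0$. This gives (a).

The function $\rho_i$ is strictly convex along each side, so it equals $r_i$ only at corners. For small $\delta$ and $|t|<\delta$, only a fixed part of $\gamma_a$ of length at most $1/2$ is moved. This gives (c), and then (b) holds for some $\eps_0$.

As $a\to0$, the metric near $\gamma_a$ converges smoothly to that of the thrice-punctured sphere, and the functions $\rho_i-r_i$ converge to Busemann functions of the cusps. The same argument applies to this limit. So $\delta$ and $\eps_0$ can be chosen independent of $a\le a_0$.
\end{proof}

\subsection{Sharpness of the constant and of the range}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
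Build $(M,g_a)$ from $n$ copies of $Y_a$. If $M$ is orientable, glue the cuffs in pairs. Otherwise, form a sphere with $n+2$ holes and identify antipodal points on each hole. Let $N$ be the disjoint union of the $n$ copies. By Lemma \ref{lem:cut},
$$\omega_p(M,g_a)\le\omega_p(N)+3na .$$

Define a function on $N$ by adding constants to $h$, so that its ranges on different copies are disjoint. Consider the sweepout \eqref{eq:poly}. Each of its boundaries is a sum of at most $p$ cycles $\gamma_{a,t}$ in the various copies. So $\omega_p(N)\le p\ell_a$. Together with Theorem \ref{thm:main}, this proves the first assertion.

Now let $p>n$. In each copy, group the cycles with $|t|<\delta$ in pairs. At most $n$ such cycles remain unpaired in total. By Lemma \ref{lem:pants}(b) and (c), all the other cycles contribute at most $\ell_a-\eps_0$ each. Hence
$$\omega_p(N)\le n\ell_a+(p-n)(\ell_a-\eps_0),$$
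and we let $a\to0$.
\end{proof}

\section{The remaining widths}\label{sec:5}

Fix $p$. The constants $C$ in this section do not depend on $p$ or $M$. For pieces without closed components, define
$$d(N,N')=\sup_S\big|\omega_p(N\sqcup S)-\omega_p(N'\sqcup S)\big|,$$
where $S$ runs over such pieces, including the empty one. This is a pseudo-distance, and it is subadditive under disjoint unions. By Lemma \ref{lem:cut}, cutting along curves of total length $b$ moves a piece by at most $b$. We will show that $M$ and the sphere are both close, in this sense, to rescalings of one model annulus.

\subsection{Annuli of revolution}

Let $\psi$ be a positive smooth function on a compact interval $I$. Denote by $A(\psi)$ the annulus $I\times\re/\Z$ with the metric
\begin{equation}\label{eq:metric}
e^{-2u}\psi(u)^2du^2+e^{2u}d\theta^2 .
\end{equation}
Its area is $|\psi|:=\int_I\psi$. For an annulus of revolution $A$, write $x$ for the length of the longest parallel and $y$ for the length of a meridian. Apply Lemma \ref{lem:thin} to the radial coordinate, or to $\theta$ after cutting along a meridian. This gives
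\begin{equation}\label{eq:thin}
d(A,\emptyset)\le\min\{px,(p+1)y\}.
\end{equation}

\begin{prop}\label{prop:add}
If $\psi_1,\psi_2$ are defined on $I=[u_0,u_1]$, then
$$d\big(A(\psi_1)\sqcup A(\psi_2),A(\psi_1+\psi_2)\big)\le4e^{u_1}.$$
\end{prop}

\begin{proof}
Fix $S$ and $\eta>0$. Choose $\zeta\in C_c^\infty(u_0,u_1)$ with $0\le\zeta<\psi_2$, such that $A(\psi_2-\zeta)$ has meridians shorter than $\eta$. For $t\in[0,1]$, join the longest parallels of $A(\psi_1+t\zeta)$ and $A(\psi_2-t\zeta)$ by a fixed band of revolution. Choose the band so that the union $T_t$ is smooth, the meridians of the band are shorter than $\eta$, and its parallels have length at least $e^{u_1}$.

We claim that $\omega_p(T_t\sqcup S)$ does not depend on $t$. Regard $T_t\sqcup S$ as a fixed domain $N$ in a closed connected surface $\widehat N$, with smooth metrics $g_t$ that differ only on the two copies of the support of $\zeta$. Let $\varphi_\eps$ be smooth with values in $[\eps,1]$, equal to $1$ on $N$ and to $\eps$ outside the $\eps$-neighborhood of $N$. Then
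\begin{equation}\label{eq:close}
\lim_{\eps\to0}\omega_p(\widehat N,\varphi_\eps^2g_t)=\omega_p(N,g_t).
\end{equation}
Indeed, the inequality $\ge$ follows from Lemma \ref{lem:cut}. For the other one, take a diffeomorphism $\Psi$ that is $C^1$-close to the identity, with $N\subset\inte\Psi(N)$. Cut along $\pa\Psi(N)$, and apply Lemma \ref{lem:thin} to the complement with a Morse function. The result is $\omega_p(\widehat N,\varphi_\eps^2g_t)\le\omega_p(\Psi(N),g_t)+O(\eps)$. Then let $\Psi$ tend to the identity.

Next, the set of lengths of closed geodesics of $\varphi_\eps^2g_t$ does not depend on $t$. A unit speed geodesic of \eqref{eq:metric} with Clairaut constant $k$ satisfies
$$ds=\frac{\psi\,|du|}{\sqrt{e^{2u}-k^2}},\qquad d\theta=ke^{-2u}ds .$$
If it meets the support of $\zeta$, then $|k|<e^{u_1}$. When $|k|<e^{u_0}$, it crosses $T_t$ from one boundary circle to the other. Otherwise it oscillates between the two parallels of length $|k|$. In both cases, the length and the angle of one full passage depend only on $k$ and on $(\psi_1+t\zeta)+(\psi_2-t\zeta)$. So closed geodesics for different $t$ correspond to each other and have equal lengths.

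The finite sums of these lengths form a null set. This follows from Sard's theorem, applied to the total length on the countably many manifolds of tuples of geodesic polygons with short nonzero sides. By the Min-max Theorem, the continuous function $t\mapsto\omega_p(\widehat N,\varphi_\eps^2g_t)$ takes values in this set. Hence it is constant, and \eqref{eq:close} proves the claim.

Cut $T_0$ and $T_1$ along the two boundary circles of the band, and use \eqref{eq:thin}. We get
$$\big|\omega_p\big(A(\psi_1)\sqcup A(\psi_2)\sqcup S\big)-\omega_p\big(A(\psi_1+\zeta)\sqcup S\big)\big|\le4e^{u_1}+3(p+1)\eta .$$
As $\eta\to0$ we have $\zeta\to\psi_2$ in $L^1$. Matching meridians proportionally to arc-length gives maps $A(\psi_1+\zeta)\to A(\psi_1+\psi_2)$ whose bi-Lipschitz constants tend to $1$. The proposition follows.
\end{proof}

From now on $|I|\le1$, so that $|\psi|\le xy\le e|\psi|$. Let $[\psi]$ be the annulus $A(\psi(\cdot-t))$, with $t$ chosen so that $x=\sqrt{|\psi|}$. It does not change when $\psi$ is translated.

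\begin{lem}\label{lem:rect}
If $A(\psi)$ has dimensions $x,y$, then $d(A(\psi),[\psi])\le C(x+y)$.
\end{lem}

\begin{proof}
The annuli $A(\lambda\psi(\cdot-t))$, with $\lambda>0$ and $t\in\re$, are parametrized by their dimensions. Call them $B(x,y)$. The area of $B(x,y)$ is a fixed multiple of $xy$. Cutting along meridians gives the first inequality below, and Proposition \ref{prop:add} gives the second:
\begin{align*}
d\big(B(x_1+x_2,y),B(x_1,y)\sqcup B(x_2,y)\big)&\le4y,\\
d\big(B(x,y_1+y_2),B(x,y_1)\sqcup B(x,y_2)\big)&\le4x .
\end{align*}
In particular $d(B(2x,y),B(x,2y))\le4(x+y)$. By iteration, every $B(x,y)$ is within $C(x+y)$ of a \emph{balanced} annulus of the same area, meaning one with $1/2\le x/y\le2$.

Let $D(s)$ be the supremum of the distances between balanced annuli $B(x,y)$, $B(x',y')$ with $xy=x'y'\le s$. Say $x<x'$. These two annuli are within $C\sqrt s$ of
$$B(x,y')\sqcup B(x,y-y')\qquad\text{and}\qquad B(x,y')\sqcup B(x'-x,y'),$$
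respectively. Since $x'\le2x$, the second summands satisfy $x(y-y')=(x'-x)y'\le s/2$. Balancing them gives $D(s)\le C\sqrt s+D(s/2)$. By \eqref{eq:thin}, $D(s)\to0$ as $s\to0$. Hence $D(s)\le C\sqrt s$, and the lemma follows.
\end{proof}

Suppose $\psi=\psi_1+\psi_2$, or $\psi_1,\psi_2$ are the restrictions of $\psi$ to the two halves of $I$. In the first case use Proposition \ref{prop:add}, and in the second cut along a parallel. With Lemma \ref{lem:rect} we obtain
\begin{equation}\label{eq:split}
d\big([\psi],[\psi_1]\sqcup[\psi_2]\big)\le C\sqrt{|\psi|}.
\end{equation}

For $j\ge0$, let $W_j(a)=[\psi]$ with $\psi$ the constant $2^ja$ on an interval of length $2^{-j}$. Put $W_j(0)=\emptyset$. The annulus $W_j(a)$ has area $a$, and is $W_j(1)$ rescaled by $\sqrt a$. From \eqref{eq:split} we get
\begin{align}
d\big(W_j(a),W_{j+1}(a)\big)&\le C\sqrt a,\label{eq:level}\\
d\Big(\bigsqcup_iW_j(a_i),\,W_j\Big(\sum_ia_i\Big)\Big)&\le C\sum_i\sqrt{a_i}.\label{eq:merge}
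\end{align}
To prove \eqref{eq:merge}, merge two annuli as long as there is a pair whose areas have ratio in $[1/2,2]$. Each such step lowers $\sum\sqrt{a_i}$ by at least a fixed multiple of its cost. Then merge the remaining annuli in increasing order. Each partial sum of areas is now at most twice its largest term.

\begin{lem}\label{lem:fold}
Suppose $|I|=2^{-j}$ and $|I|\Lip(\psi)\le\Lambda\min\psi$, where $\Lambda\ge1$. Then
$$d\big(A(\psi),W_j(|\psi|)\big)\le C\sqrt\Lambda\,(x+y).$$
\end{lem}

\begin{proof}
Write $\ell=2^{-j}$, $a=|\psi|$ and $L=\Lambda a/\ell^2\ge\Lip(\psi)$. Let $\psi_0$ be $\psi$ translated to $[0,\ell]$. Suppose $\psi_i$ is defined on $[0,2^{-i}\ell]$, with $\Lip(\psi_i)\le2^iL$. On $[0,2^{-i-1}\ell]$ consider
$$\psi_i(u)+\psi_i(u+2^{-i-1}\ell).$$
This function has Lipschitz constant at most $2^{i+1}L$, hence oscillation at most $L\ell$. Subtract a positive constant to obtain $\psi_{i+1}$ with $0<\psi_{i+1}\le2L\ell$. Then $|\psi_{i+1}|\le2^{-i}\Lambda a$.

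Put $a_i=|\psi_i|-|\psi_{i+1}|$. By \eqref{eq:split}, $[\psi_i]$ is within $C\sqrt{|\psi_i|}$ of $[\psi_{i+1}]\sqcup W_{j+i+1}(a_i)$. Using \eqref{eq:level},
$$d\big([\psi_i],[\psi_{i+1}]\sqcup W_j(a_i)\big)\le C(i+1)\sqrt{2^{-i}\Lambda a}.$$
These bounds have sum at most $C\sqrt{\Lambda a}$. By \eqref{eq:thin}, $d([\psi_m],W_j(|\psi_m|))\to0$ as $m\to\infty$. So \eqref{eq:merge} gives $d([\psi],W_j(a))\le C\sqrt{\Lambda a}$. We conclude by Lemma \ref{lem:rect}.
\end{proof}

\subsection{Tiles}

Consider two strips with the metric \eqref{eq:metric} and $\theta\in\re$.
\begin{itemize}
\item $\psi=e^u$ on $[-m_0,m_0]$, for a fixed large integer $m_0$. This is a strip in $\Hy$, in horocyclic coordinates.
\item $\psi=e^{2u}(1-e^{2u})^{-1/2}$ on $[-2,-1]$. This is the universal cover of a zone in the unit sphere.
\end{itemize}
A \emph{tile} is an open subset of one of the strips, of bounded diameter, whose boundary lies in boundedly many arcs of constant geodesic curvature and bounded length. All these bounds are universal. A \emph{box} of level $j\ge0$ is a product of two dyadic intervals of length $2^{-j}$ in the coordinates $(u,\theta)$.

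\begin{lem}\label{lem:tile}
Let $D$ be a tile and $J\ge1$ an integer. There are two finite families $\mathcal D^\pm$ of boxes, each with disjoint interiors and total perimeter at most $CJ$, with the following properties. The interiors of the boxes of $\mathcal D^-$ lie in $D$, and $\mathcal D^+$ covers $D$. Their total areas $a^\pm$ satisfy
$$|a^\pm-\area(D)|\le C2^{-J},\qquad d\Big(\bigsqcup\mathcal D^\pm,W_0(a^\pm)\Big)\le CJ .$$
\end{lem}

\begin{proof}
Let $\mathcal D^-$ consist of the maximal boxes of level at most $J$ whose interior lies in $D$. To form $\mathcal D^+$, add the boxes of level $J$ whose interior meets $\pa D$. At most $C2^j$ boxes of level $j$ meet $\pa D$. So each family has at most $C2^j$ boxes of level $j$, which gives the bounds on perimeter and area.

Glue the two meridian sides of a box of level $j$. The result is the annulus of a translate of $2^{-j}\psi$, restricted to an interval of length $2^{-j}$, and it has $x+y\le C2^{-j}$. By Lemma \ref{lem:fold}, the box is within $C2^{-j}$ of the annulus $W_j$ of the same area. By \eqref{eq:merge}, the boxes of level $j$ together are within $C$ of $W_j(a_j)$, where $a_j\le C2^{-j}$ is their total area. By \eqref{eq:level}, $W_j(a_j)$ is within $Cj2^{-j/2}$ of $W_0(a_j)$. Sum over $j\le J$ and apply \eqref{eq:merge} once more.
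\end{proof}

\subsection{The uniform estimate}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Put $w_p=\omega_p(W_0(1))$, so that $\omega_p(W_0(a))=\sqrt a\,w_p$.

\medskip
\noindent
{\it Step 1: the sphere.} Cut the unit sphere into a fixed number of small geodesic triangles, each isometric to a tile. Lemmas \ref{lem:cut} and \ref{lem:tile}, with \eqref{eq:merge}, give
$$\big|2\pi\lfloor\sqrt p\rfloor-\sqrt{4\pi}\,w_p\big|\le C2^{-J}w_p+CJ$$
for all $J\ge1$. Taking $J=\log_2p+O(1)$ large enough, we obtain
\begin{equation}\label{eq:wp}
w_p=\sqrt{\pi p}+O\big(\log(p+1)\big).
\end{equation}

\medskip
\noindent
{\it Step 2: decomposing $M$.} Set $J=\lceil\log_2(2+p/n)\rceil$. Cut $M$ along all primitive closed geodesics shorter than a small universal constant. We use the collar theorem \cite[Section 4.1]{Bus}, applied to the orientable double cover if necessary. These geodesics are simple and disjoint, and cutting creates at most $3n$ boundary circles. A circle of length $b$ has a half-collar with metric
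$$d\rho^2+b^2\cosh^2\!\rho\,d\theta^2,\qquad \rho\ge0,\quad b\cosh\rho\le1,\quad\theta\in\re/\Z .$$
The half-collars are disjoint. Outside them, the injectivity radius of $M$ has a universal positive lower bound. Cover this thick part by balls of a small fixed radius $r$ centered on a maximal $r$-separated set. Removing from each ball the earlier balls and the half-collars, we divide the thick part into at most $Cn$ tiles.

In a half-collar put $u=\log(b\cosh\rho)\in[\log b,0]$. For $\rho>0$ the metric is \eqref{eq:metric} with $\psi=e^u(1-b^2e^{-2u})^{-1/2}$. Let $m=\min\{J,\lfloor-\log b\rfloor-1\}$, and cut off the \emph{bands}
$$-i\le u\le-i+1,\qquad 1\le i\le m .$$
On each band $u\ge\log b+1$, so Lemma \ref{lem:fold} applies with $j=0$, with bounded $\Lambda$, and with $x+y\le C$. If $m<J$, the rest of the half-collar has $\cosh\rho\le e^2$, and becomes a tile after a cut along a meridian. If $m=J$, we call the rest \emph{deep}. Its parallels have length at most $e^{-J}$, and its area is at most $e^{-J}$.

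Altogether we have at most $Cn$ tiles, $3nJ$ bands and $3n$ deep parts. The cuts have total length at most $CnJ$.

\medskip
\noindent
{\it Step 3: comparison.} Let $N^\pm$ be the disjoint union of the bands and of the boxes in the families $\mathcal D^\pm$ of all the tiles. Let $a^\pm$ be the area of $N^\pm$. Lemmas \ref{lem:fold} and \ref{lem:tile}, with \eqref{eq:merge}, give
$$|a^\pm-2\pi n|\le Cn2^{-J},\qquad d\big(N^\pm,W_0(a^\pm)\big)\le CnJ .$$
Sweep out the deep parts one after another by parallels. By Lemma \ref{lem:thin}, together they add at most $pe^{-J}$ to a width. So Lemma \ref{lem:cut} yields
$$\omega_p(N^-)\le\omega_p(M)\le\omega_p(N^+)+CnJ+pe^{-J}.$$
Therefore
$$\big|\omega_p(M)-\sqrt{2\pi n}\,w_p\big|\le C\sqrt n\,2^{-J}w_p+CnJ+pe^{-J}.$$
We have $2^{-J}\le\min\{n/p,\sqrt{n/p}\}$, and $w_p\le C\sqrt p$ by \eqref{eq:wp}. Hence the right side is at most $CnJ$.

Finally, $\sqrt n\log(p+1)\le Cn\log(2+p/n)$. So \eqref{eq:wp} gives the estimate for hyperbolic metrics. The lower bound for $K_g\ge-1$ follows from \eqref{eq:ahlfors}.
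\end{proof}

\end{document}
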